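\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\hth}{\widehat{\theta}_\varphi}
\newcommand{\hz}{\widehat{z}}
\newcommand{\hD}{\widehat{D}_\varphi(\cM,P_0)}

\begin{document}

\title[Minimum divergence estimates under misspecification]
{A Short Proof of the Limit Laws of Minimum Divergence Estimates under Misspecified Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Broniatowski and Keziou on misspecified moment condition models: the minimum divergence estimate, its Lagrange multiplier and the estimated divergence are asymptotically normal. Existence, consistency and the first order conditions all come from one elementary bound for strongly concave functions. Neither the uniform convergence nor the differentiability of the empirical multipliers is needed. We assume that the pseudo-true value is a well separated minimum. The original proof uses this property, although the original statement omits it, and we show by an example that the theorem is false without it.
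\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

\noindent A moment condition model for a random vector $X\in\R^m$ asserts that
\[
\mathbb{E}[g(X,\theta)]=0\quad\text{for some }\theta\in\Theta\subset\R^d,
\]
where $g=(g_1,\ldots,g_l)^\top$ is a known function, measurable in $x$. We observe i.i.d.\ copies $X_1,\ldots,X_n$ of $X$, with law $P_0$ and empirical measure $P_n$, and we write $Ph$ for $\int h\,dP$. Let $\cM_\theta$ be the set of signed finite measures $Q$ with total mass $1$ and $\int g(x,\theta)\,dQ(x)=0$, and put $\cM:=\bigcup_{\theta\in\Theta}\cM_\theta$. Minimizing a divergence between $\cM$ and $P_n$ produces an estimate of $\theta$ and a statistic for testing the model. When $P_0\notin\cM$, two questions arise.

\textit{Problem 1}: What are the limit and the limit law of the estimate?

\textit{Problem 2}: What is the limit law of the test statistic?\\

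\noindent The case $P_0\in\cM$ was treated by \citet{QL} for empirical likelihood (EL) and by \citet{NS} for generalized empirical likelihood. Under misspecification, \citet{Imbens} gave asymptotic variance formulas, \citet{CHS} studied EL with bounded moment functions, and \citet{Schennach} studied exponentially tilted EL. \citet{BK}, cited below as BK, answered both problems for general $\varphi$-divergences. Their main result is the last theorem of their Section 5.3; all our references are to the arXiv version dated March 2011. Their proof shows that the empirical multiplier $\widehat t(\theta)$ converges uniformly on $\Theta$, deduces the uniform convergence of the profiled criterion, applies an argmin theorem, differentiates $\theta\mapsto\widehat t(\theta)$ to obtain first order conditions, and expands these conditions. The last step treats the conditions as a just-identified system, as do \citet{Schennach} and \citet{Lee}. Related limit theorems for minimax problems over fixed compact sets are due to \citet{Biau}, who use the envelope theorem, and to \citet{MS}, who use sensitivity analysis and the functional delta method.\\

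\noindent The contribution of this paper is a shorter proof of the theorem of BK. Let $f_n(t,\theta)$ be the empirical dual criterion, $D_n(\theta):=\sup_tf_n(t,\theta)$, and let $t^*(\theta)$ be the population multiplier. We use only the bounds
\begin{equation}\label{idea}
f_n(t^*(\theta),\theta)\le D_n(\theta)\le f_n(s,\theta)+\frac1{2c}\,|\partial_tf_n(s,\theta)|^2
\end{equation}
and the accompanying bound on $|\widehat t(\theta)-s|$. The left inequality is trivial and holds on all of $\Theta$. The right one holds for $(s,\theta)$ near the pseudo-true point.
\begin{enumerate}
\item[1)] Consistency requires a lower bound on $D_n$ everywhere, but an upper bound at one point only. So the empirical multipliers need not be studied, or even exist, away from the pseudo-true value.
\item[2)] When $s$ is the estimated multiplier, the right inequality gives the first order condition in $\theta$ directly. No implicit function is differentiated.
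\item[3)] The proof covers all the divergences considered by BK, under their assumptions and the separation property that their proof uses. Proposition \ref{counter} shows that this property cannot be omitted.
\end{enumerate}

\noindent The ingredients are classical. The right inequality in (\ref{idea}) goes back to \citet{Polyak}; see \citet[Section 9.1.2]{BV} for it and for the bound on the maximizer. The left inequality, and the use of concavity to confine a maximizer to a ball, already occur in BK; for the latter device see also \citet{HP}. The conclusion of item 2) is a case of the envelope theorem of \citet{Danskin}. The final Taylor expansion is the usual one.\\

\noindent Sections 2 and 3 introduce the divergences, the duality and the estimates. Section 4 states the theorem, the two lemmas on which it rests, and the counterexample. Section 5 concludes, and the Appendix contains the proofs. Norms are Euclidean. As in BK, the suprema and the estimates that occur are taken to be measurable.

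\section{Statistical divergences}

\noindent Let $\varphi:\R\to[0,+\infty]$ be closed and convex, with $\varphi(1)=0$ and with a domain whose endpoints satisfy $a<1<b$. We suppose that $\varphi$ is $\mathcal C^2$ with $\varphi''>0$ on $]a,b[$, and that $|\varphi'|$ tends to infinity at each finite endpoint. For a probability measure $P$ and a signed finite measure $Q$, set
\[
D_\varphi(Q,P):=\int\varphi\Big(\frac{dQ}{dP}\Big)\,dP
\]
if $Q\ll P$, and $D_\varphi(Q,P):=+\infty$ otherwise. For a set $\Omega$ of measures, $D_\varphi(\Omega,P):=\inf_{Q\in\Omega}D_\varphi(Q,P)$. The choice $\varphi(y)=-\log y+y-1$ gives EL.

Let $\psi(s):=\sup_y\{sy-\varphi(y)\}$. We use the following standard facts; see \citet[Sections 7, 12 and 26]{Rock}. The function $\psi$ is closed and convex, $\psi(0)=0$, and its domain has endpoints $a^*<0<b^*$. As a map into $]-\infty,+\infty]$, it is continuous on the closure of its domain. It is $\mathcal C^2$ with $\psi''>0$ on $]a^*,b^*[$, hence strictly convex on its domain. Finally,
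\begin{equation}\label{fenchel}
\varphi(y)+\psi(s)\ge sy,\quad\text{with equality if $a^*<s<b^*$ and $y=\psi'(s)$.}
\end{equation}

\section{Dual representation and minimum divergence estimates}

\noindent Put $\og:=(1,g_1,\ldots,g_l)^\top$ and, for $t=(t_0,\ldots,t_l)^\top\in\R^{1+l}$,
\[
m(x,t,\theta):=t_0-\psi\big(t^\top\og(x,\theta)\big)\in[-\infty,+\infty[.
\]
This function is concave in $t$. We say that $\og(\cdot,\theta)$ is \emph{linearly independent under $P$} if $P\{t^\top\og(\cdot,\theta)\ne0\}>0$ for every $t\ne0$. The following form of duality is known \citep{BK06}; a proof is included for completeness.

\begin{proposition}\label{duality}
Fix $\theta$ and a probability measure $P$, and let $L$ be the set of $t$ for which $m(\cdot,t,\theta)$ is $P$-integrable. Suppose that $Pm(\cdot,t,\theta)$ attains its maximum over $L$ at an interior point $t^\circ$. Then $a^*<t^{\circ\top}\og(\cdot,\theta)<b^*$ $P$-a.s., the integral $Pm(\cdot,t,\theta)$ is defined in $[-\infty,+\infty[$ for every $t$, and
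\[
D_\varphi(\cM_\theta,P)=Pm(\cdot,t^\circ,\theta)=\max_{t\in\R^{1+l}}Pm(\cdot,t,\theta).
\]
The maximizer is unique if $\og(\cdot,\theta)$ is linearly independent under $P$.
\end{proposition}

\noindent Write $f_n(t,\theta):=P_nm(\cdot,t,\theta)$ for $n\ge0$. Let $\Lambda_\theta$ be the set $L$ associated with $P_0$, and let $D_0(\theta):=\sup_{t\in\Lambda_\theta}f_0(t,\theta)$. For $n\ge1$, the estimates of BK are
\begin{gather*}
D_n(\theta):=\sup_{t\in\R^{1+l}}f_n(t,\theta),\qquad \widehat t(\theta):=\arg\max_tf_n(t,\theta),\\
\hD:=\inf_{\theta\in\Theta}D_n(\theta),\qquad \hth\in\arg\min_{\theta\in\Theta}D_n(\theta).
\end{gather*}

\begin{remark}
BK restrict $t$ by the conditions $a^*<t^\top\og(X_i,\theta)<b^*$, $i\le n$. This does not change the supremum. Indeed, if $f_n(t,\theta)>-\infty$ and $0<u<1$, then $ut$ satisfies these conditions, and $f_n(ut,\theta)\ge uf_n(t,\theta)$ by concavity.
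\end{remark}

\section{Asymptotic properties under misspecification}

\subsection{The limit laws}

Our first two assumptions are Assumptions 6 and 7 of BK. We leave out their condition 7.c, a continuity condition on the second derivatives, which follows from 7.b by dominated convergence.

\begin{assumption}\label{A1}
a) $\Theta$ is compact, and $D_0$ has a unique minimizer $\theta^*$; b) for each $\theta\in\Theta$, $g(X,\cdot)$ is almost surely continuous at $\theta$; c) for each $\theta$, the supremum $D_0(\theta)$ is attained at a point $t^*(\theta)$ interior to a compact set $N_\theta\subset\Lambda_\theta$, and
\[
F(x):=\sup\{|m(x,t,\theta)|:\ \theta\in\Theta,\ t\in N_\theta\}
\]
is $P_0$-integrable; d) for each $\theta$, $\og(\cdot,\theta)$ is linearly independent under $P_0$.
\end{assumption}

\noindent By Proposition \ref{duality}, $t^*(\theta)$ is then the only maximizer of the concave function $f_0(\cdot,\theta)$ on $\R^{1+l}$, and $D_\varphi(\cM,P_0)=D_0(\theta^*)$. Write
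\[
z:=(t,\theta),\qquad t^*:=t^*(\theta^*),\qquad z^*:=(t^*,\theta^*),\qquad \hz:=(\widehat t(\hth),\hth),
\]
and let $\nabla$ denote differentiation in $z$.

\begin{assumption}\label{A2}
a) $\theta^*$ is interior to $\Theta$; b) on some compact neighborhood $\mathcal N$ of $z^*$, $m(X,\cdot)$ is almost surely $\mathcal C^2$, and $\sup_{\mathcal N}|\nabla m(X,\cdot)|$ and $\sup_{\mathcal N}|\nabla^2m(X,\cdot)|$ are integrable; c) $m(X,z^*)$ and $\nabla m(X,z^*)$ are square integrable, and $S:=\mathbb E[\nabla^2m(X,z^*)]$ is nonsingular.
\end{assumption}

\begin{assumption}\label{A3}
For every $\varepsilon>0$, $\ \inf\{D_0(\theta):\theta\in\Theta,\ |\theta-\theta^*|\ge\varepsilon\}>D_0(\theta^*)$.
\end{assumption}

\begin{remark}
Assumption \ref{A3} is not listed by BK, but their proof depends on it. They take $D_0$ to be continuous and apply Theorem 5.7 of \citet{vdV}, of which this separation is a hypothesis. Under Assumption \ref{A1} it holds as soon as $D_0$ is lower semicontinuous. This is the case if $t^*(\cdot)$ is continuous, by dominated convergence. It is also the case if the sets $N_\theta$ are locally uniform, in the sense that $t^*(\theta_1)\in N_\theta$ for $\theta$ near any given $\theta_1$; for then $D_0(\theta)\ge f_0(t^*(\theta_1),\theta)\to D_0(\theta_1)$ as $\theta\to\theta_1$.
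\end{remark}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Almost surely, $\hz$ exists for all large $n$ and converges to $z^*$, whichever minimizer $\hth$ is chosen. Moreover,
\begin{enumerate}
\item[1)] $\sqrt n\,(\hz-z^*)$ converges in distribution to $N(0,S^{-1}MS^{-1})$, where $M:=\mathbb E[\nabla m(X,z^*)\nabla m(X,z^*)^\top]$;
\item[2)] $\sqrt n\,\big(\hD-D_\varphi(\cM,P_0)\big)$ converges in distribution to $N(0,\sigma^2)$, where $\sigma^2:=\operatorname{Var}m(X,z^*)$.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas}

The first lemma is deterministic. It gives the right side of (\ref{idea}), and it will be applied to $f_0$ as well as to $f_n$.

\begin{lemma}\label{gap}
Let $U\subset\R^d$ be a closed ball, and let $V$ be the closed ball with center $t^*$ and radius $r$. Let $f:\R^{1+l}\times U\to[-\infty,+\infty[$ be concave in $t$ and $\mathcal C^2$ on $V\times U$, and suppose that, for some $c>0$,
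\begin{equation}\label{box}
\partial_t^2f<-cI\ \text{ on }V\times U,\qquad |\partial_tf(t^*,\cdot)|<cr/2\ \text{ on }U.
\end{equation}
Put $D(\theta):=\sup_tf(t,\theta)$. Then
\begin{enumerate}
\item[1)] for $\theta\in U$, $f(\cdot,\theta)$ has a unique maximizer $t(\theta)$, which is interior to $V$, and for every $s\in V$,
\begin{equation}\label{key}
D(\theta)\le f(s,\theta)+\frac{|\partial_tf(s,\theta)|^2}{2c},\qquad |t(\theta)-s|\le\frac{2|\partial_tf(s,\theta)|}{c};
\end{equation}
\item[2)] if an interior point $\theta_1$ of $U$ minimizes $D$, then $\nabla f(t(\theta_1),\theta_1)=0$.
\end{enumerate}
\end{lemma}

\noindent The second lemma controls the left side of (\ref{idea}). It involves no empirical optimization.

\begin{lemma}\label{graph}
Under Assumption \ref{A1}, $\ \sup_{\theta\in\Theta}|f_n(t^*(\theta),\theta)-D_0(\theta)|\to0$ almost surely.
\end{lemma}

\subsection{The role of the separation assumption}

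Assumption \ref{A1} lets the sets $N_\theta$ shrink as $\theta$ varies. As a result $D_0$ may jump, and it may approach its minimum far from $\theta^*$.

\begin{proposition}\label{counter}
For $\varphi(y)=\frac12(y-1)^2$, $d=1$ and $l=2$, there is a misspecified model that satisfies Assumptions \ref{A1} and \ref{A2}, with $\{(t,\theta):\theta\in\Theta,\ t\in N_\theta\}$ compact, for which $\hth$ is inconsistent and both 1) and 2) of Theorem \ref{main} fail.
\end{proposition}

\section{Concluding remarks}

\noindent The proof uses the envelope $F$ only along the graph of $t^*(\cdot)$. If $\Theta$ is a single point ($d=0$), it gives the limit laws for a fixed value of the parameter, which BK prove separately. Without Assumption \ref{A3}, the theorem still holds when the minimization is restricted to a small closed ball around $\theta^*$, because $D_0$ is continuous there by Lemma \ref{gap}. Finally, $\sup_\theta|\widehat t(\theta)-t^*(\theta)|$ need not tend to zero under our three assumptions; see Remark \ref{variant}. So the first step of the original argument is not available in this generality. We have not revisited the $\chi^2$ limits under the model, which rest on other assumptions and on the arguments of \citet{NS}.

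\section{Appendix}

\noindent Besides the central limit theorem (CLT), we use the uniform law of large numbers (ULLN); see \citet[Lemma 1]{Tauchen}. \emph{Let $C$ be a compact subset of a Euclidean space. Suppose that $h(X,\cdot)$ is almost surely continuous at each given point of $C$, and that $\sup_C|h(X,\cdot)|$ is integrable. Then $\sup_C|P_nh-P_0h|\to0$ almost surely.}\\

\noindent\textbf{Proof of Proposition \ref{duality}.}\\
Let $e_0,\ldots,e_l$ be the canonical basis, put $s:=t^{\circ\top}\og$, and take $\varepsilon>0$ such that $t^\circ\pm\varepsilon e_j\in L$ for all $j$. The case $j=0$ shows that $a^*<s<b^*$ a.s. By convexity, the quotients $[\psi(s+u\og_j)-\psi(s)]/u$, $0<|u|\le\varepsilon$, lie between their values at $u=\pm\varepsilon$, which are integrable. We may therefore differentiate under the integral at the maximum $t^\circ$, and we obtain $P[\psi'(s)\og]=e_0$. This says that $Q^\circ:=\psi'(s)P$ belongs to $\cM_\theta$. The equality in (\ref{fenchel}) gives $D_\varphi(Q^\circ,P)=Pm(\cdot,t^\circ,\theta)$.

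Now let $Q=qP\in\cM_\theta$ have finite divergence; $Q^\circ$ is one such measure. For any $t$, (\ref{fenchel}) gives $m(\cdot,t,\theta)\le t_0-q\,t^\top\og+\varphi(q)$, and the right side has integral $D_\varphi(Q,P)$. Hence $Pm(\cdot,t,\theta)$ is defined and is at most $D_\varphi(Q,P)$, which proves the two equalities. Under linear independence, the midpoint of two distinct maximizers would give a larger value, since $\psi$ is strictly convex.\qed\\

\noindent\textbf{Proof of Lemma \ref{gap}.}\\
1) For $s,t\in V$ and $\theta\in U$, Taylor's formula gives
\begin{equation}\label{taylor}
f(t,\theta)-f(s,\theta)\le|\partial_tf(s,\theta)|\,|t-s|-\tfrac c2|t-s|^2.
\end{equation}
With $s=t^*$, this shows that $f(t,\theta)<f(t^*,\theta)$ on the boundary of $V$, hence also outside $V$ by concavity. So the maximum is attained, and only in the interior of $V$, where $f(\cdot,\theta)$ is strictly concave. For $t=t(\theta)$ the left side of (\ref{taylor}) is $D(\theta)-f(s,\theta)\ge0$, and both bounds in (\ref{key}) follow.

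2) Take $s=t(\theta_1)$. Then $\partial_tf(s,\theta_1)=0$, so $\partial_tf(s,\theta)=O(|\theta-\theta_1|)$. By (\ref{key}),
\[
f(s,\theta_1)=D(\theta_1)\le D(\theta)\le f(s,\theta)+O(|\theta-\theta_1|^2).
\]
Since $\theta_1$ is interior, this forces $\partial_\theta f(s,\theta_1)=0$.\qed\\

\noindent\textbf{Proof of Lemma \ref{graph}.}\\
We first check that $t^*(\cdot)$ is bounded, which BK take for granted. Otherwise there are $\theta_k\to\theta$ such that $\varepsilon_k:=1/|t^*(\theta_k)|\to0$ and $\varepsilon_kt^*(\theta_k)\to u\ne0$. With $t:=t^*(\theta)$, concavity gives
\[
m\big(x,(1-\varepsilon_k)t+\varepsilon_kt^*(\theta_k),\theta_k\big)\ge(1-\varepsilon_k)\,m(x,t,\theta_k)-\varepsilon_kF(x).
\]
For almost every $x$, the right side tends to $m(x,t,\theta)$, because $a^*<t^\top\og(x,\theta)<b^*$. The upper limit of the left side is at most $m(x,t+u,\theta)$, because $\psi$ is closed. So $t+u$ is a second maximizer of $f_0(\cdot,\theta)$, a contradiction.

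Let $R:=\sup_\theta|t^*(\theta)|$. Let $\overline\psi$ equal $\psi$ on the closure of its domain and be constant beyond each finite endpoint, so that $\overline\psi:\R\to\,]-\infty,+\infty]$ is continuous. Let $h(x,t,\theta)$ be $t_0-\overline\psi(t^\top\og(x,\theta))$ truncated to $[-F(x),F(x)]$. The ULLN applies to $h$ on $\{|t|\le R\}\times\Theta$. Whenever $F(x)<\infty$, we have $h(x,t^*(\theta),\theta)=m(x,t^*(\theta),\theta)$ for all $\theta$.\qed\\

\noindent\textbf{Proof of Theorem \ref{main}.}\\
By Assumption \ref{A2}.b, $f_0$ is $\mathcal C^2$ near $z^*$ and may be differentiated under the integral. We have $\partial_tf_0(z^*)=0$, and
\[
\partial_t^2f_0(z^*)=-P_0\big[\psi''(t^{*\top}\og)\,\og\,\og^\top\big],\qquad\og=\og(\cdot,\theta^*),
\]
is negative definite by Assumption \ref{A1}.d. Choosing first $c$, then $r$, and then a ball $U\subset\Theta$ centered at $\theta^*$, we obtain (\ref{box}) for $f_0$, with $V\times U$ in the interior of $\mathcal N$. By the ULLN, almost surely, $f_n$ and its first two derivatives converge to those of $f_0$ uniformly on $V\times U$. Fix a sample sequence for which this and the conclusion of Lemma \ref{graph} hold. The strict inequalities (\ref{box}) then hold for $f_n$ when $n$ is large, so Lemma \ref{gap} applies to $f_n$ too.

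\emph{Existence and consistency.} By (\ref{key}) at $(s,\theta)=z^*$, and by Lemma \ref{graph},
\begin{align*}
D_n(\theta^*)&\le f_n(z^*)+|\partial_tf_n(z^*)|^2/(2c)=D_0(\theta^*)+o(1),\\
D_n(\theta)&\ge f_n(t^*(\theta),\theta)=D_0(\theta)+o(1)\quad\text{uniformly on }\Theta.
\end{align*}
By Assumption \ref{A3}, for every $\varepsilon>0$ we thus have $\inf_{|\theta-\theta^*|\ge\varepsilon}D_n(\theta)>D_n(\theta^*)$ for large $n$. On $U$, the function $D_n=\max_{t\in V}f_n(t,\cdot)$ is continuous. Hence $\hth$ exists for large $n$, and $\hth\to\theta^*$. By (\ref{key}) again,
\[
|\widehat t(\hth)-t^*|\le\tfrac2c\,|\partial_tf_n(t^*,\hth)|\to\tfrac2c\,|\partial_tf_0(z^*)|=0.
\]

\emph{Limit laws.} Part 2) of Lemma \ref{gap} gives $\nabla f_0(z^*)=0$ and, for large $n$, $\nabla f_n(\hz)=0$. Therefore
\[
-\nabla f_n(z^*)=S_n(\hz-z^*),\qquad S_n:=\int_0^1\nabla^2f_n\big(z^*+u(\hz-z^*)\big)\,du\to S.
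\]
The vector $\nabla f_n(z^*)$ is an average of centered i.i.d.\ vectors with covariance $M$, so the CLT and Slutsky's lemma prove 1). Expanding $f_n$ at its critical point $\hz$, we get
\[
\hD=f_n(\hz)=f_n(z^*)+O(|\hz-z^*|^2)=P_nm(\cdot,z^*)+O_P(1/n).
\]
Since $P_0m(\cdot,z^*)=D_\varphi(\cM,P_0)$, the CLT proves 2).\qed

\begin{remark}
By (\ref{fenchel}), $D_\varphi(\cM_\theta,P_n)\ge D_n(\theta)$ for all $\theta$. By Proposition \ref{duality}, equality holds on $U$ for large $n$. So the theorem also applies to the estimates defined by minimizing $D_\varphi(Q,P_n)$ over $Q\in\cM$.
\end{remark}

\noindent\textbf{Proof of Proposition \ref{counter}.}\\
Let $X=(Y,Z,K)$ have independent coordinates, with $Y$ and $Z$ uniform on $\{-1,1\}$ and $P_0(K=k)=2^{-k}$ for $k\ge1$. Put $\theta_k:=2+1/k$ and $\Theta:=[-1,1]\cup\{2\}\cup\{\theta_k:k\ge1\}$. Let $w_k(K)$ equal $2^k$ if $K=k$, and $1$ otherwise. Define
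\[
g(X,\theta)^\top:=\begin{cases}(1+\theta^2+Y,\ Z),&|\theta|\le1,\\ (1-Y,\ 1+Z),&\theta=2,\\ (1-Y,\ 1+w_k(K)Z),&\theta=\theta_k.\end{cases}
\]
Since $g(X,\theta_k)=g(X,2)$ for $k>K$, the function $g(X,\cdot)$ is continuous. Here $\psi(s)=s+s^2/2$. If $g(\cdot,\theta)$ has mean $\mu$ and nonsingular covariance $\Sigma$ under $P$, then, with $\lambda:=(t_1,t_2)^\top$,
\begin{equation}\label{chi}
Pm(\cdot,t,\theta)=-\lambda^\top\mu-\tfrac12(t_0+\lambda^\top\mu)^2-\tfrac12\lambda^\top\Sigma\lambda.
\end{equation}
The maximum is $\frac12\mu^\top\Sigma^{-1}\mu$, attained at $\lambda=-\Sigma^{-1}\mu$, $t_0=\mu^\top\Sigma^{-1}\mu$.

\emph{The assumptions.} Put $v_k:=\mathbb E[w_k(K)^2]\ge2^k$. Under $P_0$, the covariance $\Sigma$ is $\operatorname{diag}(1,v_k)$ at $\theta_k$ and is the identity elsewhere. Hence
\[
D_0(\theta)=\tfrac12(1+\theta^2)^2\ \ (|\theta|\le1),\qquad D_0(2)=1,\qquad D_0(\theta_k)=\tfrac12(1+v_k^{-1}).
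\]
The unique minimizer is $\theta^*=0$, with $D_0(0)=\frac12$ and $t^*=(1,-1,0)$. Let $N_{\theta_k}$ be the closed ball of radius $2^{-k}$ around $t^*(\theta_k)=(1+v_k^{-1},-1,-v_k^{-1})$. For the other $\theta$, let $N_\theta:=\{|t|\le10\}$. The set $\{(t,\theta):t\in N_\theta\}$ is compact. On $N_{\theta_k}$ we have $|t_2g_2|\le2^{1-k}(1+2^k)\le3$, so $F$ is bounded, and Assumption \ref{A1} holds.

Near $z^*$, $m$ is a polynomial in $z$ with bounded coefficients. By (\ref{chi}), $f_0$ is even in $\theta$ there, and $f_0(t^*,\theta)=\frac12+\theta^2-\frac12\theta^4$. So $S$ is block diagonal, with blocks $-P_0[\og\,\og^\top]$ and $2$, and Assumption \ref{A2} holds. Also $m(X,z^*)=\frac12+Y$, so $\sigma^2=1$.

\emph{The estimates.} Bars denote sample means. For a given $\theta$, let $\alpha_j$ be the sample mean of $g_j$ divided by its sample standard deviation, and let $\rho$ be the sample correlation of $g_1$ and $g_2$. When the sample covariance is nonsingular,
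\[
2D_n(\theta)=\alpha_1^2+\frac{(\alpha_2-\rho\alpha_1)^2}{1-\rho^2}.
\]
On $[-1,1]$, $\alpha_1^2$ is at least $(1+\overline Y)/(1-\overline Y)$, with equality at $\theta=0$, while $\alpha_2$ and $\rho$ do not depend on $\theta$ and are $O_P(n^{-1/2})$. Therefore
\begin{equation}\label{near}
\min_{|\theta|\le1}2D_n(\theta)=1+2\overline Y+O_P(1/n).
\end{equation}
Next take $\theta=\theta_\kappa$, where $\kappa:=\max_{i\le n}K_i$. Put $W_i:=w_\kappa(K_i)Z_i$ and $q^2:=\overline{W^2}$. Then $q$ depends only on the $K_i$, and $q^2\ge4^\kappa/n$. The probability that $\kappa\le k$ is at most $\exp(-n2^{-k})$, so $n2^{-\kappa}=O_P(1)$ and $1/q=O_P(n^{-1/2})$. Given the $K_i$, both $\overline W$ and $\overline{YW}$ are centered with variance $q^2/n$. It follows that the sample variance of $g_2$ is $q^2(1+o_P(1))$, and that $\alpha_2$ and $\rho$ are again $O_P(n^{-1/2})$. Since now $\alpha_1^2=(1-\overline Y)/(1+\overline Y)$,
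\begin{equation}\label{far}
2D_n(\theta_\kappa)=1-2\overline Y+O_P(1/n).
\end{equation}
By (\ref{near}) and (\ref{far}), the probability that $\hth\ge2$ has lower limit at least $\frac12$, and
\[
\sqrt n\,\big(\hD-\tfrac12\big)\le-\sqrt n\,|\overline Y|+o_P(1).
\]
The first fact rules out consistency and 1). The second rules out the $N(0,1)$ limit in 2).\qed

\begin{remark}\label{variant}
Replace $1-Y$ by $2-Y$ in this example. Then $D_0\ge2$ outside $[-1,1]$, and Assumptions \ref{A1}--\ref{A3} all hold. For $k>\kappa$ we have $\widehat t(\theta_k)=\widehat t(2)$, whose last coordinate tends to $-1$ as $n\to\infty$. The last coordinate of $t^*(\theta_k)$ tends to $0$ as $k\to\infty$. So $\widehat t(\cdot)$ does not converge uniformly to $t^*(\cdot)$, although Theorem \ref{main} applies.
\end{remark}

\end{document}
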